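\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand\theta{\vartheta}
\renewcommand\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An area law for the number--volume correspondence]{An area law for the number--volume correspondence in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We ask how closely the number of points of a fixed set in a causal diamond can match the volume $V$ of the diamond, if every diamond is tested. In each dimension $d\geq 3$ we show that the smallest possible error has exact order $V^{1-2/d}$, the area of the edge of the diamond.
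\end{abstract}
\maketitle

\section{Introduction}
In \cite{BLMS} Bombelli, Lee, Meyer and Sorkin propose to replace spacetime by a locally finite ordered set, in which volume is measured by counting. For a set $X$ in $d$-dimensional Minkowski space this asks for
\begin{equation}\label{NV}
\#(X\cap I)\approx \vol(I),
\end{equation}
where $I$ is a causal diamond, that is, the intersection of the future of one point with the past of another. The difficulty is that the Lorentz group is not compact. Diamonds of a given volume can be arbitrarily long and thin, and the lattice $\Z^d$, for example, misses diamonds of every volume.

For $d=2$ diamonds are rectangles with sides in the two null directions, and the answer is classical. By Schmidt's theorem \cite{schmidt} the error in \eqref{NV} is at least of order $\log V$ for some diamond of volume at most $V$, and lattices coming from real quadratic fields attain this order (see \cite{skriganov}).

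In higher dimensions one usually takes for $X$ a Poisson process, for which the error in a given diamond is typically $V^{1/2}$. Saravani and Aslanbeigi \cite{SA} ask which point sets realize \eqref{NV} with the least noise. They regard the demand that \eqref{NV} hold for all diamonds at once as too stringent, and work with the mean square of the error instead. They find numerically that certain lattices do far better than the Poisson process for $d=2$, argue that this should not persist in higher dimensions, and conjecture that for $d=4$ no process has variance at most $\alpha V$, with $\alpha<1$, on all large diamonds. More recently Boyle and Mygdalas \cite{BM} have constructed quasicrystals with infinite groups of Lorentz symmetries, and Mygdalas \cite{mygdalas} gives numerical evidence that these can improve on the Poisson process.

Here we keep the stringent demand. How small can the error in \eqref{NV} be made for all diamonds simultaneously? We know of no earlier upper or lower bound for $d\geq3$, and we determine the exact order in every such dimension: no set has error $o(V^{1-2/d})$, and some set has error $O(V^{1-2/d})$. So for $d=3$ there is a lattice whose worst diamond does better than a typical diamond of the Poisson process. For $d=4$ the Poisson order $V^{1/2}$ can be reached on every diamond, but cannot be improved. For $d\geq5$ every set has errors of larger order than $V^{1/2}$.

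Section 2 contains the definitions and the three theorems. In section 3 we cut a diamond into pieces that stay away from its tips. In section 4 we prove the lower bound, and the upper bound for $d=3,4$. Section 5 gives an estimate for indefinite theta functions over $\Q(\sqrt2)$, which we use in section 6 to prove the upper bound for $d\geq5$.

\section{Definitions and statement of results}
Let $d\geq3$. We write points of $\R^d$ as $x=(t,\bx)$, with $\bx\in\R^{d-1}$, and put $Q(x)=t^2-|\bx|^2$. Throughout, $|\cdot|$ is the Euclidean norm, so that $|x|^2\geq|Q(x)|$, and $e(s)=e^{2\pi is}$. A Lorentz transformation is any linear map $g$ preserving $Q$, and a Poincar\'e transformation is a map $x\mapsto gx+u$. For a unit vector $\be\in\R^{d-1}$ and $\lambda\geq1$, the boost by $\lambda$ along $\be$ divides $t+\bx\cdot\be$ by $\lambda$, multiplies $t-\bx\cdot\be$ by $\lambda$, and fixes the component of $\bx$ orthogonal to $\be$. It is a Lorentz transformation of operator norm $\lambda$.

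A diamond is a Poincar\'e image of
\begin{equation*}
D_R:=\{x\in\R^d\mid |t|+|\bx|\leq R\}
\end{equation*}
for some $R>0$. Its volume $V$ is a constant times $R^d$, and the area of its edge, the sphere $t=0$, $|\bx|=R$, is a constant times $V^{1-2/d}$.

\begin{definition}
For $X\subset\R^d$ and $V\geq1$ we define
\begin{equation*}
\Delta_X(V):=\sup\bigl\{|\#(X\cap I)-\vol(I)|\ \big|\ I\text{ a diamond with }\vol(I)\leq V\bigr\}.
\end{equation*}
\end{definition}

The lower bound needs no assumption on $X$.

\begin{theorem}\label{lower}
For every $X\subset\R^d$ there is a $c_X>0$ such that
\begin{equation*}
\Delta_X(V)\geq c_XV^{1-2/d}\qquad\text{for all }V\geq1.
\end{equation*}
More precisely, if $\Delta_X(1)$ is finite, then for every $V\geq1$ there are two nested diamonds of volume at most $V$ which contain the same points of $X$, and whose volumes differ by at least $2c_XV^{1-2/d}$.
\end{theorem}

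In dimensions three and four this order is attained by a rectangular lattice.

\begin{theorem}\label{lattice}
Let $L$ be the dilate of covolume $1$ of $\sqrt3\,\Z\times\Z^2$ if $d=3$, and of $\sqrt7\,\Z\times\Z^3$ if $d=4$. Then $\Delta_L(V)\ll V^{1-2/d}$.
\end{theorem}

\begin{remark}
No lattice works for $d\geq5$. A rational indefinite form in five or more variables represents zero, and by Margulis' theorem \cite{margulis} an indefinite form in three or more variables which is not a multiple of a rational one takes arbitrarily small values on non-zero integer vectors. In both cases a boost produces an arbitrarily short lattice vector, and so $\Delta_L(1)=\infty$.
\end{remark}

For $d\geq5$ we use a cut-and-project set in the sense of Meyer \cite{meyer}, with a window whose radius varies from one residue class to another. Let $\Oo=\Z[\sqrt2]$, and write $z'$, $\Nm z$ and $\Tr z$ for the conjugate, the norm and the trace of $z\in\Q(\sqrt2)$. For $v$ in $\Lambda:=\Oo^d$ put
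\begin{equation*}
x(v):=(2^{1/4}v_0,v_1,\dots,v_{d-1}),\qquad y(v):=(2^{1/4}v_0',v_1',\dots,v_{d-1}').
\end{equation*}

\begin{definition}\label{random}
Let $M_j=2^{40j}$, and let $\xi_j(a)$, for $j\geq1$ and $a\in\Lambda/M_j\Lambda$, be independent and uniformly distributed on $[0,1]$. We define
\begin{equation*}
X_\xi:=\Bigl\{x(v)\ \Big|\ v\in\Lambda,\ |y(v)|^2\leq1+\sum_{j\geq1}2^{-j}\xi_j(v)\Bigr\}.
\end{equation*}
\end{definition}

\begin{theorem}\label{model}
Let $d\geq5$. Almost surely $X_\xi$ has a dilate $X$ with $\Delta_X(V)\ll V^{1-2/d}$.
\end{theorem}

\begin{remark}
A uniformly random translate of the three-dimensional lattice in Theorem \ref{lattice} has mean $V$ and variance $O(V^{2/3})$ on every diamond of volume $V\geq1$, contrary to the expectation in \cite{SA}. For $d=4$ our theorems concern the order of the worst error. They do not give the best constant, and they do not decide the conjecture in \cite{SA} about the mean square.
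\end{remark}

\section{Reduction to slices}\label{slices}
Fix a smooth even function $\chi_0$ which is non-increasing on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and equal to $0$ on $[3/4,\infty)$. Put $\widetilde\chi(s)=\chi_0(\max(s,0))$ and $\chi_1(s)=\widetilde\chi(2s-1)-\widetilde\chi(s)$. Then $\chi_1$ is smooth, non-negative and supported in $[1/2,7/8]$. By a slice of size $R$ we mean one of the two functions
\begin{equation*}
G_R(x):=\chi(t/R)\,1_{D_R}(x),\qquad\chi\in\{\chi_0,\chi_1\}.
\end{equation*}

\begin{lemma}\label{reduce}
Let $X\subset\R^d$ satisfy $|Q(x_1-x_2)|\gg1$ for distinct $x_1,x_2\in X$, and let $\mu>0$. Suppose that for all large $R$, both slices and all Poincar\'e images $Y$ of $X$ we have, uniformly,
\begin{equation}\label{goal}
\sum_{x\in Y}G_R(x)-\mu\int G_R\ll R^{d-2}.
\end{equation}
Then $\Delta_{\mu^{1/d}X}(V)\ll V^{1-2/d}$.
\end{lemma}
\begin{proof}
The sets $Y$ are uniformly separated, so a set of bounded diameter contains $O(1)$ of their points. This deals with diamonds of bounded size, and shows that \eqref{goal} holds for all $R\geq1$.

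For $R\geq1$ put $R_j=2^{-j}R$ and take $J$ with $1\leq R_J<2$. Consider the translate of $D_{R_j}$ which has the same future tip as $D_R$. Its normalized time coordinate $s_j=(t-R+R_j)/R_j$ satisfies $s_{j+1}=2s_j-1$, and so
\begin{equation*}
\widetilde\chi(s_0)+\sum_{0\leq j<J}\chi_1(s_j)=\widetilde\chi(s_J).
\end{equation*}
On the support of $\chi_1(s_j)$ this translate agrees with $D_R$. If we do the same at the past tip, we write $1_{D_R}$ as the sum of $\chi_0(t/R)1_{D_R}$, two Poincar\'e images of a slice of size $R_j$ for each $j<J$, and a bounded function supported within bounded distance of the tips. Since $\sum_jR_j^{d-2}\ll R^{d-2}$, we get $\#(Y\cap D_R)=\mu\vol(D_R)+O(R^{d-2})$.
\end{proof}

\section{Proof of Theorems \ref{lower} and \ref{lattice}}
For the lower bound we try to add a point to a tight cluster by a volume-preserving map. Solan, Solomon and Weiss \cite{SSW} use this idea for the special linear group, to show that a set meeting every convex body of volume one has arbitrarily many points in some of them. For the Lorentz group the process can stop, and where it stops we find an empty region.

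\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\Delta_X(1)$ is finite. Let $m(r)$ be the largest number of points that a Poincar\'e image of $X$ has in the ball $|x|\leq r$. This is finite as soon as the ball lies in the diamond $D_R$ of volume $1$, and it is a non-decreasing function of $r$ with integer values. So there is such a radius $r_0$ for which $m(r)$ has a constant value $m$ on $(0,r_0]$.

Given $V\geq1$, define $T$ by $\vol(D_{T/2})=V$ and put $\delta=r_0^2/T$. Then $T\geq2r_0$, so $\delta\leq r_0/2\leq T/4$. Choose an image $Y$ of $X$ with $m$ points in the ball $|x|\leq\delta$. We claim that no other point $x=(t,\bx)$ of $Y$ satisfies
\begin{equation}\label{shell}
0\leq t-|\bx|\leq\delta,\qquad t+|\bx|\leq T.
\end{equation}
Suppose that one does, write $\bx=|\bx|\be$, and apply the boost by $T/r_0$ along $\be$. The two null coordinates of the image of $x$ lie in $[0,r_0]$, so the image has norm at most $r_0$. The images of the $m$ points have norm at most $\delta T/r_0=r_0$ as well. This contradicts $m(r_0)=m$.

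So at most $m$ points of $Y$ satisfy \eqref{shell}, and there is an interval $[s_1,s_2)\subset[0,\delta)$ of length $\delta/(m+1)$ which contains none of their values $t-|\bx|$. The set
\begin{equation*}
I_s=\{x\mid t-|\bx|\geq s,\ t+|\bx|\leq T\}
\end{equation*}
is a diamond of volume $V(1-s/T)^d$. The diamonds $I_{s_2}\subset I_{s_1}$ contain the same points of $Y$, and their volumes differ by at least
\begin{equation*}
d\Bigl(\frac34\Bigr)^{d-1}\frac{r_0^2}{m+1}\cdot\frac V{T^2}.
\end{equation*}
Since $V/T^2$ is a constant times $V^{1-2/d}$, both statements follow.
\end{proof}

For the lattices we use smoothing and Poisson summation, as in Hlawka's treatment of convex bodies \cite{hlawka}, but we let the amount of smoothing depend on the distance to the edge. We write frequencies as $k=(\omega,\bk)$ and put
\begin{equation*}
\kappa=|\bk|,\qquad a(k)=\bigl||\omega|-\kappa\bigr|,\qquad\nu=\tfrac d2-1.
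\end{equation*}

\begin{lemma}\label{planks}
Let $\Gamma\subset\R^d$ be a lattice with $|Q|\geq c_0>0$ on its non-zero vectors. For $H\geq1$ and $j\geq0$, the number of $k\in\Gamma$ with $\kappa\leq H$, $|\omega|\leq2H$ and $j\leq Ha(k)<j+1$ is $O(H^{d-2})$, with a constant depending only on $d$ and $c_0$.
\end{lemma}
\begin{proof}
We may assume that $\omega\geq0$, and fix the sign of $\omega-\kappa$. Cover the unit sphere of $\R^{d-1}$ by $O(H^{d-2})$ caps of radius $1/H$. If the direction of $\bk$ lies in the cap around $\be$, then
\begin{equation*}
\omega+\bk\cdot\be=O(H),\qquad\omega-\bk\cdot\be=\pm j/H+O(1/H),
\end{equation*}
and the component of $\bk$ orthogonal to $\be$ is $O(1)$. The boost by $H$ along $\be$ maps these points into a set of bounded diameter, where they are still $\sqrt{c_0}$-separated. So each cap contributes $O(1)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
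For an integer $n\neq0$, the number $3n^2$ is not a sum of two squares and $7n^2$ is not a sum of three squares. It follows that $|Q|\gg1$ on the non-zero vectors of $L$ and of its dual. The same then holds for the dual $\Gamma$ of $gL$, uniformly in the Lorentz transformation $g$. By Lemma \ref{reduce} we have to prove \eqref{goal} for $Y=gL+u$ and $\mu=1$.

Let $w\geq0$ be smooth, bounded by $1$ and supported in a subinterval of $[-7R/8,7R/8]$ of length $O(U)$. Let $\eta\geq0$ be smooth on $\R^{d-1}$, of integral $1$ and supported in the unit ball, and for $0<\delta\leq1$ put $\eta_\delta(\bx)=\delta^{1-d}\eta(\bx/\delta)$. The function $w(t)1_{D_R}(x)$ lies between the two continuous functions $P$ that we get by convolving $w(t)1_{D_{R\pm\delta}}(x)$ with $\eta_\delta$ in the variable $\bx$. The sums below converge absolutely, so Poisson summation gives
\begin{equation}\label{poisson}
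\sum_{x\in Y\cap D_R}w(t)-\int_{D_R}w(t)\,dx\ll\delta UR^{d-2}+\max_P\sum_{k\in\Gamma\setminus0}|\widehat P(k)|.
\end{equation}
By the asymptotic expansion of the Bessel function, the Fourier transform of the unit ball of $\R^{d-1}$ has the form $\sum_\pm e(\pm\kappa)B_\pm(\kappa)$, with $B_\pm^{(i)}(\kappa)\ll_i(1+\kappa)^{-d/2-i}$ (see \cite[Ch.~VIII]{stein}). With $\rho=R_1-|t|$, where $R_1$ is $R+\delta$ or $R-\delta$, we therefore have
\begin{equation}\label{Phat}
\widehat P(k)=\widehat\eta(\delta\bk)\sum_\pm\int w(t)\,\rho^{d-1}B_\pm(\rho\kappa)\,e(\pm\rho\kappa-\omega t)\,dt.
\end{equation}
Here $\widehat\eta(\delta\bk)\ll(1+\delta\kappa)^{-d}$. Since $\rho\asymp R$, the $i$-th derivative of $\rho^{d-1}B_\pm(\rho\kappa)$ is $O_i(AR^{-i})$, where
\begin{equation*}
A=R^{d-1}(1+R\kappa)^{-d/2}.
\end{equation*}

We call $k\in\Gamma\setminus0$ axial if $|\omega|>2\kappa$, and conical otherwise. For axial $k$ we have $a(k)\asymp|k|\gg1$. For conical $k$ we have $\kappa\gg1$, and we sort these into the ranges $\kappa\leq H=1$ and $H/2<\kappa\leq H$, with $H=2,4,\dots$. In such a range $A\ll R^\nu H^{-\nu-1}$. Moreover $a(k)=|Q(k)|/(|\omega|+\kappa)\gg1/H$, so the points counted in Lemma \ref{planks} satisfy $a(k)\gg(j+1)/H$, and only $j\leq H^2$ occurs.

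First suppose that $w$ is supported on one side of $t=0$, that $w^{(i)}\ll_iU^{-i}$, and that $R^{1/2}\ll U\leq R$. Integration by parts bounds the integral in \eqref{Phat} by $O\bigl(AU(1+Ua(k))^{-2d}\bigr)$. The axial $k$ contribute $O(R^{d-1}U^{1-2d})=O(1)$. The conical $k$ contribute
\begin{equation*}
\ll\sum_H\frac{R^\nu H^{-\nu-1}H^{d-2}}{(1+\delta H)^d}\sum_{j\geq1}\frac U{(1+Uj/H)^2}\ll\sum_H\frac{(RH)^\nu}{(1+\delta H)^d}\ll(R/\delta)^\nu.
\end{equation*}
With $\delta=R^{-1}(R/U)^{2/d}$ the right hand side of \eqref{poisson} becomes
\begin{equation}\label{side}
O\bigl(R^{d-2}(U/R)^{1-2/d}\bigr).
\end{equation}

Next suppose that $w(t)=\chi_0(t/U)$ with $U\asymp R^{1/2}$, and take $\delta=R^{-1/2}$. We integrate by parts on $t>0$ and on $t<0$ separately. For conical $k$ one integration gives $O(A/a(k))$. The sum over $j$ is now $O(H\log2H)$, and the total is $O(R^{3\nu/2}\log R)=O(R^{d-2})$. For axial $k$ we integrate three times. The two leading boundary terms at $t=0$ combine to give the factor
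\begin{equation*}
\frac1{\omega\pm\kappa}-\frac1{\omega\mp\kappa}\ll\frac\kappa{\omega^2}.
\end{equation*}
Since $w$ is constant near $0$, the other boundary terms are $O(AR^{-1}\omega^{-2})$, and the remaining integral is $O(AU^{-2}|\omega|^{-3})$. Hence
\begin{equation*}
\widehat P(k)\ll R^{d-2}(1+R\kappa)^{-\nu}\omega^{-2}(1+\delta\kappa)^{-d}.
\end{equation*}
As $\Gamma$ is uniformly separated, the axial $k$ with $\kappa\leq1$ contribute $O(R^{d-2})$, and those with $\kappa\asymp H\geq1$ contribute $O((RH)^\nu(1+\delta H)^{-d})$. So in this case \eqref{poisson} is $O(R^{d-2})$.

The weight $\chi_1(t/R)$ is of the first kind, with $U=R$. For the other slice we write
\begin{equation*}
\chi_0(t/R)=\chi_0(t/U_0)+\sum_U\bigl(\chi_0(t/U)-\chi_0(2t/U)\bigr),
\end{equation*}
where $U$ runs through $R,R/2,\dots,2U_0$ and $U_0\asymp R^{1/2}$. Each difference is a sum of two weights of the first kind, and the bounds \eqref{side} form a geometric series with sum $O(R^{d-2})$.
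\end{proof}

\section{Theta functions over $\Q(\sqrt2)$}\label{thetas}
From now on $d\geq5$. We use the circle method with Gaussian weights. This way of counting lattice points is classical for ellipsoids, where it also leads to the error $R^{d-2}$ for $d\geq5$ (see G\"otze \cite{gotze}). We need bounds that hold in every Lorentz frame and allow periodic coefficients.

Put $q(v)=\sqrt2v_0^2-v_1^2-\dots-v_{d-1}^2$. Then $Q(x(v))=q(v)$ and $|y(v)|^2=-q(v)'$. So for $v\in\Lambda\setminus0$ and every Lorentz transformation $g$,
\begin{equation}\label{norm}
|gx(v)|^2\,|y(v)|^2\geq|Q(x(v))|\,|y(v)|^2=|\Nm q(v)|\geq1.
\end{equation}
The points $(gx(v),y(v))$ form a lattice $\Lambda_g\subset\R^{2d}$, whose covolume $V_\Lambda$ does not depend on $g$. The bilinear form belonging to $Q(x)-|y|^2$ is integral on $\Lambda_g$, with determinant $\pm V_\Lambda^2$. So, up to sign changes of the coordinates, the dual lattice lies in $V_\Lambda^{-2}\Lambda_g$. For $c\in\Oo\setminus0$ it follows that the non-zero vectors $(k,l)$ in the dual of the image of $c\Lambda$ satisfy
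\begin{equation}\label{dual}
|k|\,|l|\gg|\Nm c|^{-1}.
\end{equation}

The ring $\Oo$ is principal, and we always write $z\in\Q(\sqrt2)$ as $z=b/c$ in lowest terms. The function $e(\Tr zq(v))$ is periodic modulo $c\Lambda$, and all its normalized Fourier coefficients are
\begin{equation}\label{gauss}
O(|\Nm c|^{-d/2}).
\end{equation}
Indeed, the square of the absolute value of a coefficient is at most $|\Nm c|^{-d}$ times the number of $w\in\Lambda/c\Lambda$ for which $\Tr z(q(v+w)-q(v)-q(w))\in\Z$ for all $v$. Such $w$ satisfy $8w\in c\Lambda$, so there are $O(1)$ of them.

Let $M$ be a positive integer. A window of period $M$ is a real function $h(s,v)$ on $\R\times\Lambda/M\Lambda$ which is smooth and compactly supported in $s$. We put
\begin{equation*}
\widehat h(\beta,v)=\int_\R h(s,v)e^{\pi s}e(\beta s)\,ds,\qquad
\langle h\rangle=\frac1{V_\Lambda M^{2d}}\sum_{a\in\Lambda/M\Lambda}\int_{\R^d}h(|y|^2,a)\,dy.
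\end{equation*}

\begin{definition}\label{hnorm}
We let $\|h\|$ be the least number such that, for all $\beta\in\R$ and all $z=b/c$, the normalized Fourier coefficients of $v\mapsto\widehat h(\beta,v)\,e(\Tr zq(v))$ on $\Lambda/cM\Lambda$ are bounded in absolute value by
\begin{equation*}
\frac{\|h\|}{(1+|\beta|)^3}\cdot\begin{cases}M^{-4}&\text{if }z=0,\\|\Nm c|^{1/4-d/2}&\text{if }z\neq0.\end{cases}
\end{equation*}
\end{definition}

Given $g$ and $u,\widetilde u\in\R^d$, we write $x=gx(v)+u$ and $y=y(v)+\widetilde u$ in sums over $\Lambda$, and for a function $G$ on $\R^d$ we put
\begin{equation*}
E(G,h):=\sum_{v\in\Lambda}G(x)\,h(|y|^2,v)-\langle h\rangle\int G.
\end{equation*}

For $R\geq2$ choose smooth functions $f^\pm$ with values in $[0,1]$ and with uniformly bounded first and second derivatives, such that $f^+$ is $1$ on $[0,R^2]$ and vanishes outside $[-1,R^2+1]$, while $f^-$ is $1$ on $[1,R^2]$ and vanishes outside $[0,R^2+1]$. The functions $G_R^\pm(x)=\chi(t/R)f^\pm((R-|t|)^2-|\bx|^2)$ satisfy
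\begin{equation}\label{sandwich}
G_R^-\leq G_R\leq G_R^+,\qquad\int(G_R^+-G_R^-)\ll R^{d-2}.
\end{equation}

\begin{proposition}\label{circle}
Put $\epsilon=1/(100d)$. If $R\geq2$ and $h$ is a window of period $M\leq R^\epsilon$, then
\begin{equation*}
E(G_R^\pm,h)\ll\|h\|\,R^{d-2},
\end{equation*}
uniformly in $g$, $u$ and $\widetilde u$.
\end{proposition}

We need two lemmas. As before we write $k=(\omega,\bk)$, and $e_0=(1,0,\dots,0)$.

\begin{lemma}\label{tubes}
Let $S\subset\R^d\times\R^d$ be a lattice whose non-zero points satisfy $|k||l|\geq1/p$. For a translate $S_1$ of $S$ put $\Sigma(\gamma)=\sum_{(k,l)\in S_1}e^{-(|k-\gamma e_0|^2+|l|^2)/2}$. Then for all $\gamma\in\R$ and all intervals $J$,
\begin{equation}\label{tube1}
\Sigma(\gamma)\ll(1+p)^d,\qquad\int_J\Sigma(\gamma)\,d\gamma\ll(1+p)^d(1+p|J|).
\end{equation}
Further,
\begin{equation}\label{tube2}
\sum_{(k,l)\in S\setminus0}\frac{e^{-(|\bk|^2+|l|^2)/2}}{(1+|\omega|)^2}\ll p^2(1+p)^d.
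\end{equation}
\end{lemma}
\begin{proof}
The points of $S$ are $p^{-1/2}$-separated, so a unit ball contains $O((1+p)^d)$ of them. This gives the first bound.

By a tube of radius $r\geq1$ we mean a set in which $(\bk,l)$ is restricted to a ball of radius $r$. If $r^2p\leq1/8$, two points of $S$ in one tube have $k$-components at least $1/(2rp)$ apart, and hence $\omega$-components at least $1/(4rp)$ apart. So for every $p$ the part $\omega\in J$ of a tube of radius $1$ contains $O((1+p)^d(1+p|J|))$ points. We cover the region $\omega\in J$ by such pieces and the rest of space by unit balls, and sum with the Gaussian weights. This gives the second bound.

Finally take the tube of radius $r$ around the $\omega$-axis, which contains the origin. The sum of $(1+|\omega|)^{-2}$ over its non-zero points is $O(r^2p^2)$ if $r^2p\leq1/8$. Otherwise it is $O(r^{2d}(1+p)^d)=O(r^{2d+4}p^2(1+p)^d)$. Summing over integers $r$ with the weights $e^{-(r-1)^2/2}$ gives \eqref{tube2}.
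\end{proof}

For $\alpha,\beta\in\R$ and $b,c\in\Oo$, with $c\neq0$, put
\begin{equation*}
n_{b,c}(\alpha,\beta):=\bigl(|c|+R^2|c\alpha-b|\bigr)\bigl(|c'|+|c'\beta-b'|\bigr)\geq|\Nm c|.
\end{equation*}
This does not change if we multiply $b$ and $c$ by a unit.

\begin{lemma}\label{arcs}
For all $\alpha,\beta$ there is a fraction $b/c$ with $n_{b,c}(\alpha,\beta)\ll R$. Let $A_1\geq R^{-2}$ and $A_2,T\geq1$. The set of $(\alpha,\beta)$ with $|\alpha|\leq A_1$ and $|\beta|\leq A_2$, such that $n_{b,c}(\alpha,\beta)\leq T$ for some $b,c\neq0$, has measure $O(A_1A_2T^2/R^2)$. It is empty if $12A_1A_2T<1$.
\end{lemma}
\begin{proof}
By Minkowski's theorem there is a non-zero pair $(b,c)$ with $|c|\ll R$, $|c'|\ll1$, $|c\alpha-b|<1/R$ and $|c'\beta-b'|<1$. If $c=0$ then $|\Nm b|<1$, which is impossible. Removing a common factor only decreases $n_{b,c}$, and the first statement follows.

For the second we multiply by a unit so that the second factor of $n_{b,c}$ lies in $(1/3,1]$. Then $|c|\leq3T$, $|c'|\leq1$, $|c\alpha-b|\leq3T/R^2$ and $|c'\beta-b'|\leq1$. Hence
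\begin{equation*}
|b|\leq|c|A_1+3T/R^2\leq6A_1T,\qquad|b'|\leq|c'|A_2+1\leq2A_2,
\end{equation*}
and $|\Nm b|\geq1$ gives the last statement. The number of $b\in\Oo\setminus0$ with $|b|\leq U_1$ and $|b'|\leq U_2$ is $O(U_1U_2)$: there are none if $U_1U_2<1$, and otherwise a unit makes the two sides comparable. So there are $O(T)$ values of $c$, and each of them contributes a measure
\begin{equation*}
\ll\Bigl(|c|A_1+\frac T{R^2}\Bigr)(|c'|A_2+1)\min\Bigl(A_1,\frac T{R^2|c|}\Bigr)\min\Bigl(A_2,\frac1{|c'|}\Bigr)\ll\frac{A_1A_2T}{R^2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
We may assume that $\|h\|=1$. Put $\phi(s)=f^\pm(s)e^{-\pi s/R^2}$ and
\begin{equation*}
F_\alpha(t)=\chi(t/R)\,e^{\pi(t^2+(R-|t|)^2)/R^2}\,e\bigl(\alpha(R^2-2R|t|)\bigr).
\end{equation*}
The $L^1$-norms of $\phi$, $\phi'$ and $\phi''$ are $O(R^2)$, $O(1)$ and $O(1)$, so
\begin{equation}\label{phihat}
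\widehat\phi(\alpha)\ll(R^{-2}+|\alpha|)^{-1}(1+|\alpha|)^{-1}.
\end{equation}
Let $W=R^{-1}+R|\alpha|$. Integrating by parts on the two half-lines, we find
\begin{equation}\label{Fhat}
\widehat F_\alpha(\gamma)\ll\sum_\pm\frac1{R^{-1}+|\gamma\pm2R\alpha|},\qquad\text{and}\qquad\widehat F_\alpha(\gamma)\ll\frac W{\gamma^2}\quad\text{if }|\gamma|\geq4W.
\end{equation}
For the second bound we integrate twice. The leading boundary terms combine to $O(R|\alpha|/\gamma^2)$, because $F_\alpha$ is continuous, and the rest is $O(R^{-1}\gamma^{-2})$.

Since $(R-|t|)^2-|\bx|^2=Q(x)+R^2-2R|t|$, Fourier inversion gives
\begin{equation}\label{integral}
E(G_R^\pm,h)=\iiint\widehat\phi(\alpha)\,\widehat F_\alpha(\gamma)\,(\theta-\theta_0)\,d\gamma\,d\alpha\,d\beta,
\end{equation}
with the indefinite theta function
\begin{equation*}
\theta=\sum_{v\in\Lambda}\widehat h(\beta,v)\,e^{-\pi|x|^2/R^2-\pi|y|^2}\,e\bigl(\alpha Q(x)-\beta|y|^2+\gamma t\bigr).
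\end{equation*}
Here $\theta_0$ is obtained from $\theta$ by replacing $\widehat h(\beta,v)$ by its mean over $v$, and the sum by $V_\Lambda^{-1}\iint dx\,dy$.

Let $z=b/c$ be a fraction with $n=n_{b,c}(\alpha,\beta)\ll R$. Put
\begin{equation*}
w_1=R^{-1}+R|\alpha-z|,\qquad w_2=1+|\beta-z'|,\qquad\text{so that}\quad n=|\Nm c|Rw_1w_2.
\end{equation*}
Up to an affine function of $(x,y)$, which vanishes if $z=0$, we have
\begin{equation*}
\alpha Q(x)-\beta|y|^2=\Tr zq(v)+(\alpha-z)Q(x)-(\beta-z')|y|^2.
\end{equation*}
We expand $\widehat h(\beta,v)e(\Tr zq(v))$ in the characters of $\Lambda/cM\Lambda$, and apply Poisson summation to each term. Together the frequencies run once through the dual of the image of $cM\Lambda$. The Fourier transform of $e^{-\pi\zeta s^2}$ at $\omega$ has absolute value $|\zeta|^{-1/2}e^{-\pi\omega^2\operatorname{Re}(1/\zeta)}$, and we use this with $\zeta=R^{-2}\pm2i(\alpha-z)$ and $\zeta=1+2i(\beta-z')$. If we divide the frequencies $k$ and $l$ by $w_1$ and $w_2$, Definition \ref{hnorm} gives
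\begin{equation}\label{theta}
\theta\ll\frac{|\Nm c|^{1/4-d/2}}{(1+|\beta|)^3}\Bigl(\frac R{w_1w_2}\Bigr)^{d/2}\Sigma(\gamma/w_1)\leq\frac{R^dn^{1/4-d/2}}{(1+|\beta|)^3}\,\Sigma(\gamma/w_1).
\end{equation}
By \eqref{dual}, $\Sigma$ is as in Lemma \ref{tubes} with $p\asymp M^2n/R$. For $z=0$ there is an extra factor $M^{-4}$, the lattice $S$ is not translated, and the term belonging to its origin is $\theta_0$. We note that
\begin{equation}\label{absorb}
(1+p)^d(\log2n+p\log R)\ll n^{1/10}.
\end{equation}
Indeed, if $n\leq R^{1/2}$ then $p\log R\ll1$, and otherwise the left hand side is $O(M^{2d+2}\log R)=O(R^{1/20})$.

First consider the region where $n_{0,1}=(1+R^2|\alpha|)(1+|\beta|)\leq R$. Here we take $z=0$, so that $w_1=W$. By \eqref{Fhat},
\begin{equation*}
\int|\widehat F_\alpha(\gamma)|\,e^{-(\omega-\gamma/W)^2/2}\,d\gamma\ll\frac{\log2n}{(1+|\omega|)^2}.
\end{equation*}
Using \eqref{tube2}, \eqref{absorb} and $M^{-4}p^2\asymp n^2/R^2$, we get
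\begin{equation*}
\int|\widehat F_\alpha(\gamma)|\,|\theta-\theta_0|\,d\gamma\ll\frac{R^{d-2}n^{21/10-d/2}}{(1+|\beta|)^3}\leq\frac{R^{d-2}}{(1+R^2|\alpha|)^{2/5}(1+|\beta|)^3}.
\end{equation*}
By \eqref{phihat} this region contributes $O(R^{d-2})$ to \eqref{integral}.

In the remaining region $\theta_0\ll R^{d/2}(1+|\beta|)^{-3}$, and by \eqref{phihat} and \eqref{Fhat} it contributes $O(R^{d/2}\log^2R)=O(R^{d-2})$. For $\theta$ we take the first fraction, in some fixed enumeration, that is provided by Lemma \ref{arcs}. We cover $|\gamma|\leq4W$ by intervals around $\pm2R\alpha$ of dyadic lengths $\ell$, with $R^{-1}\leq\ell\ll W$. By \eqref{tube1} the mean of $\Sigma(\gamma/w_1)$ over such an interval is $O\bigl((1+p)^d\min(1,w_1/\ell+p)\bigr)$. So \eqref{Fhat} and \eqref{absorb} give
\begin{equation*}
\begin{split}
\int|\widehat F_\alpha(\gamma)|\,\Sigma(\gamma/w_1)\,d\gamma&\ll(1+p)^d\bigl(\log(2Rw_1)+p\log(2RW)\bigr)\\
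&\ll n^{1/10}\log(2+|\alpha|).
\end{split}
\end{equation*}
Now restrict $R^{-2}+|\alpha|$, $1+|\beta|$ and $n$ to dyadic ranges with upper ends $A_1$, $A_2$ and $T$. If $T\leq R$ then $b\neq0$, because $n_{0,1}>R$. By Lemma \ref{arcs} the resulting set has measure $O(A_1A_2T^2/R^2)$, and is empty unless $A_1\gg1/(A_2T)$. If $T>R$ the same bound for the measure is trivial, and $A_1\geq T^{-2}$. With \eqref{phihat} and \eqref{theta} we find that the contribution of $\theta$ is
\begin{equation*}
\ll R^{d-2}\sum_{A_1,A_2,T}\frac{T^{47/20-d/2}}{(1+A_1)^{1/2}A_2^2}\ll R^{d-2}\sum_{A_2,T}\frac{\log(2A_2T)}{A_2^2\,T^{3/20}}\ll R^{d-2}.\qedhere
\end{equation*}
\end{proof}

The case $M=1$ also gives a bound for a single residue class with any modulus.

\begin{lemma}\label{class}
Let $f$ be smooth and supported in $[0,3]$, with $|f^{(i)}|\leq1$ for $i\leq3$. Let $M\geq1$ and $a\in\Lambda/M\Lambda$, and let $h(s,v)$ be $f(s)$ if $v\in a$ and $0$ otherwise. Then
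\begin{equation*}
E(G_R,h)\ll(1+R/M^2)^{d-2}.
\end{equation*}
If $M^2\geq R$, there are $O(1)$ elements $v\in a$ with $x\in D_R$ and $|y|^2\leq3$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a power of $3+2\sqrt2$ with $M\leq\lambda<6M$, so that $\lambda'=1/\lambda$. Fix $v^*\in a$ and write $v=v^*+M\lambda w$ with $w\in\Lambda$. Then $(x/(M\lambda),\lambda y/M)$ runs through a translate of $\Lambda_g$. This turns $E(G_R,h)$ into $E(G_{R_1},f_1)$, where $R_1=R/(M\lambda)$, and $f_1(s)=f(M^2s/\lambda^2)$ has period $1$ and support in $[0,108]$.

If $R_1<2$ both statements follow, because $\Lambda_g$ is uniformly separated by \eqref{norm}. If $R_1\geq2$ we write $f_1$ as a difference of two non-negative smooth functions, with support in a fixed interval and with bounded derivatives up to order three. By \eqref{gauss} their norms in the sense of Definition \ref{hnorm} are $O(1)$. Now apply \eqref{sandwich} and Proposition \ref{circle} to each of them.
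\end{proof}

\section{Proof of Theorem \ref{model}}
We will use Hoeffding's inequality \cite{hoeffding}: if $Z_a$ are independent real random variables of mean zero, with $|Z_a|\leq b_a$ and $\sigma^2=\sum b_a^2$, then
\begin{equation}\label{hoeff}
\mathbb P\Bigl(\Bigl|\sum Z_a\Bigr|>\lambda\sigma\Bigr)\leq2e^{-\lambda^2/2}.
\end{equation}
In particular the $L^r$-norm of $\sum Z_a$ is $O_r(\sigma)$ for every finite $r$.

Let $\Phi(s)$ be the probability that $\sum_{j\geq1}2^{-j}\xi_j(0)\geq s$. Then $\Phi(s)=1$ for $s\leq0$ and $\Phi(s)=0$ for $s\geq1$. Moreover $\Phi$ is smooth, because the characteristic function of the sum decays faster than any power. Put
\begin{equation*}
\rho_j(v)=1+\sum_{1\leq i\leq j}2^{-i}\xi_i(v),\qquad\Phi_j(s,v)=\Phi\bigl(2^j(s-\rho_j(v))\bigr).
\end{equation*}
Thus $\Phi_j(s,v)$ is the conditional probability of $s\leq\rho_\infty(v)$, given $\xi_1,\dots,\xi_j$. For $j\geq1$ the difference $h_j=\Phi_j-\Phi_{j-1}$ is a window of period $M_j$. It is supported in $1\leq s\leq2$, and its $i$-th derivative is $O_i(2^{ij})$. Given $\xi_1,\dots,\xi_{j-1}$, the functions $h_j(\cdot,a)$, for $a\in\Lambda/M_j\Lambda$, are independent and have mean zero. We let $h_0$ be a fixed window of period $M_0=1$ which agrees with $\Phi_0$ for $s\geq-1$.

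The first lemma will control the windows whose period is small compared with $R$, and the second the others.

\begin{lemma}\label{low}
Almost surely $\sum_{j\geq0}\|h_j\|<\infty$.
\end{lemma}
\begin{proof}
By \eqref{gauss}, $\|h_0\|$ is finite. Let $j\geq1$ and $M=M_j$. For $z=b/c$ and a character $\psi$ of $\Lambda/cM\Lambda$, the Fourier coefficient in Definition \ref{hnorm} is $\sum_a\gamma_a\widehat h_j(\beta,a)$, where
\begin{equation*}
\gamma_a=\frac1{\#(\Lambda/cM\Lambda)}\sum_{\substack{v\in\Lambda/cM\Lambda\\v\equiv a\bmod M\Lambda}}e(\Tr zq(v))\,\psi(v).
\end{equation*}
Put $\sigma^2=\sum_a|\gamma_a|^2$. Trivially $\sigma^2\leq M^{-2d}$, while Parseval's identity on $\Lambda/M\Lambda$ and \eqref{gauss} give $\sigma^2\ll|\Nm c|^{-d}$. Hence
\begin{equation*}
\sigma|\Nm c|^{d/2-1/4}\ll\max(M^2,|\Nm c|)^{-1/4}\leq M^{-1/4}|\Nm c|^{-1/8}.
\end{equation*}
For $z=0$ we have similarly $\sigma M^4\leq M^{4-d}\leq M^{-1/4}$. Integration by parts gives
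\begin{equation*}
\sup_\beta\,(1+|\beta|)^3\Bigl|\sum_a\gamma_a\widehat h_j(\beta,a)\Bigr|\ll\sum_{i\leq3}\int_1^2\Bigl|\sum_a\gamma_ah_j^{(i)}(s,a)\Bigr|\,ds.
\end{equation*}
By \eqref{hoeff}, applied conditionally to the real and imaginary parts, the right hand side has $L^{16d}$-norm $O(2^{3j}\sigma)$.

The coefficients depend only on $z$ modulo $\Oo$. There are at most $n^2$ such classes with $|\Nm c|=n$, and $(nM^2)^d$ characters for each. If we bound the supremum in Definition \ref{hnorm} by a sum, we get
\begin{equation*}
\mathbb E\,\|h_j\|^{16d}\ll\sum_{n\geq1}n^2(nM^2)^d\bigl(2^{3j}M^{-1/4}n^{-1/8}\bigr)^{16d}\ll\bigl(2^{3j}M^{-1/8}\bigr)^{16d}.
\end{equation*}
So $\mathbb E\,\|h_j\|\ll2^{-2j}$, which is summable.
\end{proof}

From now on $\widetilde u=0$, and we write $h^\tau(s,v)=h(s+\tau,v)$.

\begin{lemma}\label{high}
Almost surely the following holds for all large integers $i$. If $2^i\leq R<2^{i+1}$, $\tau=\pm2^{-2i}$, $j\leq2i$ and $M_j>2^{\epsilon i}$, then
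\begin{equation*}
E(G_R,h_j^\tau)\ll R^{d-2-\epsilon/4},
\end{equation*}
uniformly in $g$ and $u$.
\end{lemma}
\begin{proof}
First fix $g$, $u$ and $R$, and put $M=M_j$. Only the elements of
\begin{equation*}
\mathcal S=\{v\in\Lambda\mid gx(v)+u\in D_R,\ |y(v)|^2\leq3\}
\end{equation*}
contribute to the sum, and there are $O(R^d)$ of them by \eqref{norm}. We split $E(G_R,h_j^\tau)$ into the contributions $Z_a$ of the $M^{2d}$ classes modulo $M\Lambda$. Given $\xi_1,\dots,\xi_{j-1}$, these are independent and have mean zero. If $M^2\leq R$, Lemma \ref{class} allows us to take $b_a\ll2^{3j}(R/M^2)^{d-2}$ in \eqref{hoeff}, so that
\begin{equation*}
\sigma\ll2^{3j}M^{4-d}R^{d-2}\leq M^{-1/2}R^{d-2}\ll R^{d-2-\epsilon/2}.
\end{equation*}
If $M^2>R$ we take $b_a\ll\#(\mathcal S\cap a)+R^dM^{-2d}$. By Lemma \ref{class} we have $\#(\mathcal S\cap a)=O(1)$, and so $\sigma\ll R^{d/2}\leq R^{d-2-\epsilon/2}$ again. In both cases the probability of $|E(G_R,h_j^\tau)|>R^{d-2-\epsilon/4}$ is at most $2\exp(-c_1R^{\epsilon/2})$, with a constant $c_1>0$.

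It remains to show that $2^{O(i)}$ triples $(g,u,R)$ suffice. The lattice $\Lambda_g$ has fixed covolume and no short vectors. So by Minkowski's reduction theory $\Lambda$ has a $\Z$-basis $v^{(1)},\dots,v^{(2d)}$ whose images in $\Lambda_g$ have bounded length. If $\mathcal S$ is not empty, choose $v^{(0)}\in\mathcal S$ and write its elements as $v=v^{(0)}+\sum_rn_rv^{(r)}$. Then $n=(n_r)$ lies in a fixed cube of side $O(2^i)$, and $(x,y)$ is an affine function of $n$ with coefficients $O(2^i)$. We record
\begin{enumerate}
\item the set of $n$ which correspond to elements of $\mathcal S$,
\item the classes of $v^{(0)},\dots,v^{(2d)}$ modulo $M_{2i}\Lambda$,
\item $R$ and the coefficients of the affine function, rounded to multiples of $2^{-(d+5)i}$.
\end{enumerate}
If $\mathcal S$ is empty we record only the rounded value of $R$. The set in (1) is cut out of the cube by five inequalities of degree at most two. Each of these is a half-space in the monomials of $n$, and half-spaces in a fixed dimension cut only $N^{O(1)}$ subsets out of $N$ points. So there are $2^{O(i)}$ possible records.

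Since $h_j$ has Lipschitz constant $O(R^2)$ and $\#\mathcal S\ll R^d$, two triples with the same record give values of $E(G_R,h_j^\tau)$ which differ by $O(1)$. The records do not depend on $\xi$. We choose one triple for each record, and sum the probabilities over the records, $j$, $\tau$ and the two slices. The result is summable over $i$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Fix $\xi$ for which the conclusions of Lemmas \ref{low} and \ref{high} hold. By \eqref{norm}, distinct points of $X_\xi$ satisfy $|Q(x_1-x_2)|\geq1/8$. So by Lemma \ref{reduce} it suffices to prove \eqref{goal} for some $\mu>0$.

Let $\mu_J$ be $V_\Lambda^{-1}$ times the mean, over $v\in\Lambda/M_J\Lambda$, of the volume of the ball $|y|^2\leq\rho_J(v)$. Since $0\leq\rho_\infty-\rho_J\leq2^{-J}$, the $\mu_J$ have a limit $\mu>0$, and $\mu_J=\mu+O(2^{-J})$.

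Let $2^i\leq R<2^{i+1}$ with $i$ large, and put $J=2i$. We have
\begin{equation*}
\Phi_J(s+2^{-J},v)\leq1_{s\leq\rho_\infty(v)}\leq\Phi_J(s-2^{-J},v),
\end{equation*}
and for $\tau=\pm2^{-J}$ we have $\langle\Phi_J^\tau\rangle=\mu+O(R^{-2})$. Here $\langle\cdot\rangle$ and $E$ involve only the values for $s\geq0$, where $\Phi_J^\tau=\sum_{j\leq J}h_j^\tau$. As $\int G_R\ll R^d$, it is enough to show that $E(G_R,\Phi_J^\tau)\ll R^{d-2}$.

Let $J_0$ be the largest $j$ with $M_j\leq2^{\epsilon i}$. By Lemma \ref{high} the terms with $J_0<j\leq J$ contribute $O(R^{d-2-\epsilon/4}\log R)$. The remaining terms add up to $\Phi_{J_0}^\tau$, which is non-negative and satisfies $\langle\Phi_{J_0}^\tau\rangle\ll1$. Since $\|h_j^\tau\|=e^{-\pi\tau}\|h_j\|$, we get from \eqref{sandwich}, Proposition \ref{circle} and Lemma \ref{low}
\begin{equation*}
E(G_R,\Phi_{J_0}^\tau)\ll R^{d-2}+\sum_\pm\sum_{j\leq J_0}|E(G_R^\pm,h_j^\tau)|\ll\Bigl(1+\sum_{j\geq0}\|h_j\|\Bigr)R^{d-2}\ll R^{d-2}.
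\end{equation*}
All these bounds are uniform in $g$ and $u$, which proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLMS} L. Bombelli, J. Lee, D. Meyer and R. Sorkin, \emph{Space-time as a causal set}, Phys.\ Rev.\ Lett.\ \textbf{59} (1987), pages 521--524.
\bibitem{BM} L. Boyle and S. Mygdalas, \emph{Spacetime quasicrystals}, arXiv:2601.07769 (2026).
\bibitem{gotze} F. G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent.\ Math.\ \textbf{157} (2004), pages 195--226.
\bibitem{hlawka} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh.\ Math.\ \textbf{54} (1950), pages 1--36.
\bibitem{hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer.\ Statist.\ Assoc.\ \textbf{58} (1963), pages 13--30.
\bibitem{margulis} G. Margulis, \emph{Formes quadratiques ind\'efinies et flots unipotents sur les espaces homog\`enes}, C. R. Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{304} (1987), pages 249--253.
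\bibitem{meyer} Y. Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, Amsterdam (1972).
\bibitem{mygdalas} S. Mygdalas, \emph{Spacetime quasicrystals and computational complexity theory in the road towards quantum gravity}, arXiv:2610.09855 (2026).
\bibitem{SA} M. Saravani and S. Aslanbeigi, \emph{On the causal set-continuum correspondence}, Class.\ Quantum Grav.\ \textbf{31} (2014), 205013; arXiv:1403.6429.
\bibitem{schmidt} W. Schmidt, \emph{Irregularities of distribution VII}, Acta Arith.\ \textbf{21} (1972), pages 45--50.
\bibitem{skriganov} M. Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no.\ 3, pages 200--230.
\bibitem{SSW} O. Solan, Y. Solomon and B. Weiss, \emph{On problems of Danzer and Gowers and dynamics on the space of closed subsets of $\R^d$}, Int.\ Math.\ Res.\ Not.\ (2017), no.\ 21, pages 6584--6598.
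\bibitem{stein} E. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton (1993).
\end{thebibliography}
\end{document}
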